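\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\flag}{\mathrm{Flag}}

\begin{document}
\baselineskip=15.5pt
\title[Homogeneous generators]{On homogeneous generators of the unoriented cobordism ring}
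\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R75, 57R20, 57T15.}
\keywords{Homogeneous spaces, Dold manifolds, flag manifolds, Stiefel--Whitney numbers, cobordism}

\begin{abstract}
We determine all closed connected manifolds which admit a transitive action of a Lie group and whose unoriented cobordism class is indecomposable. They are the real projective spaces of even dimension, the Wu manifold and its quotient by $\ZZ_3$, two series of manifolds of unordered pairs of orthogonal lines, and four further manifolds. The only odd dimension that occurs is five. Hence homogeneous spaces do not generate the cobordism ring, and Dold's generators in the higher odd dimensions have the least possible cohomogeneity. The proof rests on a structure theorem for homogeneous manifolds that do not bound. For the orthogonal groups it says that every such manifold is an odd covering of an unordered real flag manifold.
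\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak N$ be the unoriented cobordism ring. By the work of Thom \cite{thom}, it is a polynomial algebra over $\ZZ_2$ with one generator in each dimension not of the form $2^j-1$. A closed $d$-manifold $M$ can serve as a generator precisely when it is \emph{indecomposable}, that is, not cobordant to a sum of products of manifolds of lower dimension. Equivalently, its Stiefel--Whitney number $s_d[M]$ is non-zero. The projective spaces $\RR P^{2m}$ and the Wu manifold $W=SU(3)/SO(3)$ are indecomposable, and they are homogeneous spaces. For the general odd dimension, Dold \cite{dold} used the twisted products $P(m,n)=\mathbb S^m\times_{\ZZ_2}\CC P^n$. One may ask whether homogeneous spaces would have sufficed.

The cobordism classes of homogeneous spaces have mostly been studied one family at a time. Pittie \cite{pittie} constructed an equivariant null-cobordism of $G/T$. Sankaran \cite{sankaran} determined the Grassmann manifolds that bound, and Das \cite{das} proved that the others are linearly independent. Flag manifolds are considered in \cite{sv}, and Nath and Sankaran \cite{ns,ns2} studied the generalized Dold manifolds built from them. Buchstaber and Terzi\'c \cite{bt} gave a formula for the complex cobordism class of an almost complex homogeneous space of positive Euler characteristic.

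In this paper we treat all homogeneous spaces together. By a \emph{homogeneous manifold} we mean a closed connected smooth manifold of positive dimension on which some Lie group, not necessarily compact, acts transitively.

For $\FF=\CC$ or $\HH$, let $Y(\FF^n)$ be the manifold of \emph{unordered} pairs of orthogonal lines in $\FF^n$. Let $\flag(\FF^3)$ be the manifold of ordered triples of mutually orthogonal lines in $\FF^3$. The symmetric group $S_3$ acts freely on it, and $Y(\FF^3)$ is the quotient by a transposition. For the octonions we put $\flag(\OO^3)=F_4/Spin(8)$, with $S_3$ acting by triality, and again define $Y(\OO^3)$ as the quotient by a transposition. Our main result is the following.

\begin{theorem}\label{main}
A homogeneous manifold is indecomposable in $\mathfrak N$ if and only if it is diffeomorphic to one of the following:\\
(i) $\RR P^{2m}$, $m\ge1$;\\
(ii) $W$, or its quotient $W/\ZZ_3$ by the centre of $SU(3)$;\\
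(iii) $Y(\CC^n)$ or $Y(\HH^n)$ with $n=2^j+1$, $j\ge1$, of dimension $2^{j+2}-2$ and $2^{j+3}-4$ respectively;\\
(iv) $Y(\OO^3)$, of dimension $24$, or $\flag(\FF^3)/S_3$ with $\FF=\CC,\HH,\OO$, of dimension $6,12,24$ respectively.
\end{theorem}

\begin{corollary}\label{doldoptimal}
Let $d\ge9$ be odd and not of the form $2^j-1$. No indecomposable class of dimension $d$ lies in the subring of $\mathfrak N$ generated by homogeneous manifolds. The least cohomogeneity of a compact Lie group action on an indecomposable $d$-manifold is one, and Dold's generator attains it.
\end{corollary}

The first step towards Theorem \ref{main} is a description of the homogeneous manifolds which can fail to bound. For a subalgebra $\fh$ of a Lie algebra $\fg$, write $X(\fg,\fh)$ for the manifold of all conjugates of $\fh$ under inner automorphisms. An \emph{odd covering} is a covering with a finite odd number of sheets.

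\begin{theorem}\label{structure}
A homogeneous manifold that does not bound is an odd covering of a product of non-bounding manifolds $X(\fg_i,\fh_i)$. Here $\fg_i$ is a compact simple Lie algebra and $\fh_i$ is a proper self-normalizing subalgebra. If $\fg_i$ is classical, then $\fh_i$ is a sum of the blocks listed in Definition \ref{blocks}. In particular, if $\fg_i=\fso(n)$, then $X(\fg_i,\fh_i)$ is the manifold of unordered orthogonal decompositions of $\RR^n$ into subspaces of given dimensions.
\end{theorem}

We do not decide which flag manifolds bound, a question pointed out in \cite{ns}. Theorem \ref{structure} shows that, once unordered flags are admitted, it is the whole bounding problem for homogeneous spaces of $SO(n)$. See Remark \ref{open}.

Theorem \ref{structure} is proved in \S2. It uses the normalizer fibration, familiar from the work of Tits \cite{tits}, and the theorem of Conner and Floyd \cite[Theorem 30.1]{cf} that an elementary abelian $2$-group acting smoothly on a non-bounding closed manifold has a stationary point. In \S3 we bound the dimension of an indecomposable $X(\fg,\fh)$ linearly in the rank of $\fg$. For this we adapt the method of Kosniowski and Stong \cite{ks}, in which a characteristic class is chosen so as to vanish on a fixed point set. The bound leaves a short list of candidates, and we compute $s_d$ for each. For the exceptional algebras we use Dynkin's classification of maximal subalgebras \cite{dynkin}.

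Cohomology is always taken with $\ZZ_2$ coefficients.

\section{Homogeneous manifolds that do not bound}

Let $M=G/H$ be a homogeneous manifold. We may assume that $G$ is connected and acts effectively. Then the Lie algebra $\fh$ of $H$ contains no non-zero ideal of the Lie algebra $\fg$ of $G$. Recall that an odd covering does not change the cobordism class, while the total space of a covering of even degree bounds.

\subsection{The normalizer fibration}
Let $N=\{g\in G\mid \mathrm{Ad}(g)\fh=\fh\}$. This is a closed subgroup containing $H$, and $G/N=X(\fg,\fh)$. We write $X$ for this manifold.

\begin{lemma}\label{normalizer}
Suppose that $M$ does not bound. Then:\\
(i) $\fh$ is self-normalizing in $\fg$, and the projection $p:M\to X$ is an odd covering;\\
(ii) $\fg$ is semisimple, and a compact connected Lie group acts transitively on $X$.
\end{lemma}

\begin{proof}
(i) The representation of $H$ on $\fg/\fh$ extends to $N$. Hence $\tau M\cong p^*(G\times_N\fg/\fh)$. If $\dim X<\dim M$, all Stiefel--Whitney numbers of $M$ vanish. So $\dim N=\dim H$, which means that $\fh$ is self-normalizing. Now $p$ is a finite covering, and its degree must be odd.

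(ii) We regard $X$ as a compact $G$-orbit in the projective space of $\Lambda^{\dim\fh}\fg$. Let $\mathfrak r$ be the radical of $\fg$. The ideal $\mathfrak v=[\fg,\mathfrak r]$ is nilpotent and acts by nilpotent operators in every finite dimensional representation of $\fg$. If $Z$ is a nilpotent operator, each trajectory of $\exp(tZ)$ in projective space converges to a fixed point of this flow as $t\to\infty$. Choose a chain of ideals of $\mathfrak v$ with one-dimensional quotients. By induction along the chain, each of them has a non-empty compact fixed set in $X$.

Thus $\mathfrak v$ normalizes a conjugate of $\fh$. Being an ideal, it normalizes $\fh$ itself. So $\mathfrak v\subset\fh$ by (i), and therefore $\mathfrak v=0$. Now $\mathfrak r$ is central, and the same reasoning gives $\mathfrak r=0$.

Consequently $\mathrm{Ad}(G)$ is the identity component of the real algebraic group $\mathrm{Aut}(\fg)$, and the stabilizer of $\fh$ in it has finitely many components. By Montgomery's theorem \cite{montgomery}, a connected Lie group acting transitively on a compact manifold, with a stabilizer having finitely many components, has a transitive compact subgroup. Its identity component is again transitive.
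\end{proof}

\begin{lemma}\label{product}
Let $\fg=\bigoplus\fg_i$ be a sum of compact simple Lie algebras and let $\fh\subset\fg$ be self-normalizing. If $X(\fg,\fh)$ does not bound, then $\fh=\bigoplus\fh_i$ with $\fh_i=\fh\cap\fg_i$. Hence $X(\fg,\fh)=\prod X(\fg_i,\fh_i)$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of the adjoint group, $Q$ the root lattice, and $A=\mathrm{Hom}(Q,\{\pm1\})\subset T$. By the Conner--Floyd theorem we may assume that $A$ normalizes $\fh$.

Write $\fg=\ft\oplus\bigoplus\mathfrak m_i$, where $\mathfrak m_i$ is the sum of the real root spaces of $\fg_i$. The group $A$ acts on the root space of $\alpha$ through the class of $\alpha$ in $Q/2Q$. This class is non-zero, since every root belongs to a basis of $Q$. It follows that no two of the summands $\ft,\mathfrak m_1,\mathfrak m_2,\dots$ share a character of $A$. Therefore
\[\fh=(\fh\cap\ft)\oplus\bigoplus(\fh\cap\mathfrak m_i).\]
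Let $Z=\sum Z_i\in\fh\cap\ft$, with $Z_i\in\fg_i$. Then $\mathrm{ad}\,Z_i$ agrees with $\mathrm{ad}\,Z$ on $\mathfrak m_i$ and vanishes on the other summands. So $Z_i$ normalizes $\fh$, and hence lies in $\fh$.
\end{proof}

\subsection{The classical Lie algebras}
For $\FF=\RR,\CC,\HH$, let $\fu(n,\FF)$ be the algebra of skew-Hermitian matrices, namely $\fso(n),\fu(n),\fsp(n)$ respectively. We always replace a pair $(\fsu(n),\fh)$ by $(\fu(n),\fh\oplus i\RR)$. This changes neither $X$ nor the property of being self-normalizing.

\begin{definition}\label{blocks}
A \emph{block of size $m$} is one of the following subalgebras of $\fu(m,\FF)$:\\
(a) $\fu(m,\FF)$ itself, which we call a \emph{full} block;\\
(b) $\fu(1)\oplus\fso(m)$, where $\FF=\CC$ or $\HH$ and $m\ge3$;\\
(c) $\fu(m)$, where $\FF=\HH$;\\
(d) $\fsp(1)\oplus\fso(m_1)\oplus\cdots\oplus\fso(m_s)$, where $\FF=\HH$ and $\sum m_j=m\ge3$.\\
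In (b) and (d) the first summand consists of scalar matrices. A \emph{sum of blocks} is a subalgebra of $\fu(n,\FF)$ conjugate to a block diagonal sum of blocks whose sizes add up to $n$.
\end{definition}

\begin{proposition}\label{classical}
Let $\fh$ be a self-normalizing subalgebra of $\fg=\fu(n,\FF)$, where $n\ge5$ if $\FF=\RR$. If $X(\fg,\fh)$ does not bound, then $\fh$ is a sum of blocks.
\end{proposition}

\begin{proof}
Let $A$ be the group of diagonal matrices with entries $\pm1$, taken with determinant one if $\FF=\RR$. By the Conner--Floyd theorem we may assume that $A$ normalizes $\fh$. For $a\ne b$, let $E_{ab}(z)$ be the matrix with $z$ in position $(a,b)$, $-\bar z$ in position $(b,a)$, and zeros elsewhere. The characters of $A$ on the diagonal matrices and on the spaces $E_{ab}(\FF)$, $a<b$, are pairwise distinct. Hence
\[\fh=\fh_0\oplus\bigoplus_{a<b}E_{ab}(D_{ab}),\]
where $\fh_0$ consists of diagonal matrices and the $D_{ab}=\overline{D_{ba}}$ are real subspaces of $\FF$. For distinct $a,b,c$ we have
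\begin{equation}\label{brackets}
[E_{ab}(z),E_{bc}(w)]=E_{ac}(zw),\qquad
[\mathrm{diag}(p),E_{ab}(z)]=E_{ab}(p_az-zp_b).
\end{equation}
So the condition ``$a=b$ or $D_{ab}\ne0$'' is an equivalence relation on $\{1,\dots,n\}$.

Let $C$ be a class with at least two elements, and fix $a_0\in C$. After conjugation by a diagonal matrix, $1\in D_{a_0b}$ for all other $b\in C$. By \eqref{brackets}, $1\in D_{ab}$ for all distinct $a,b\in C$. If $|C|\ge3$, it follows from \eqref{brackets} that all these $D_{ab}$ equal one subalgebra $D$ of $\FF$. If $C=\{a,b\}$, then $D=D_{ab}$ is a subalgebra unless it has dimension three.

In the three-dimensional case, a diagonal conjugation makes $D=\mathrm{Im}\,\HH$. Then \eqref{brackets} forces $p_a=p_b$ for every $\mathrm{diag}(p)\in\fh_0$. The $C\times C$ submatrix of every element of $\fh$ now has the form $\bigl(\begin{smallmatrix}p&z\\z&p\end{smallmatrix}\bigr)$, which is diagonal in the basis $(e_a\pm e_b)/\sqrt2$. In the new basis $\fh$ still has the above shape, and $C$ has split into two singletons.

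We may thus assume, after conjugating by a scalar on each class, that every $D$ is $\RR$, $\CC$ or $\HH$. Call the class real, complex or quaternionic accordingly, and count singletons as real. The off-diagonal part of $\fh$ generates a subalgebra $\fh'$. It is the sum over the classes of $\fso(|C|)$, $\fsu(|C|)$ or $\fsp(|C|)$, according to the type of $C$. By \eqref{brackets}, an element of $\fh_0$ is constant on each real class and has entries in $i\RR$ on each complex class. Hence $\fh=\fh'\oplus\mathfrak c$, where $\mathfrak c$ is a subalgebra of
\[\mathfrak z=\bigoplus_{C\ \mathrm{real}}(\mathrm{Im}\,\FF)I_C\ \oplus\bigoplus_{C\ \mathrm{complex}}i\RR I_C\]
and $I_C$ is the identity matrix on the coordinates in $C$. Since $\mathfrak z$ commutes with $\fh'$, the subalgebra $\mathfrak c$ is self-normalizing in $\mathfrak z$.

If $\FF\ne\HH$, then $\mathfrak z$ is abelian and so $\mathfrak c=\mathfrak z$. Let $\FF=\HH$. Then $\mathfrak c$ contains the central summands $i\RR I_C$. Each simple ideal of $\mathfrak c$ projects isomorphically to some of the summands $\mathrm{Im}\,\HH=\fsp(1)$ and trivially to the rest. After conjugation by scalars it is the diagonal in the former summands. Different simple ideals use disjoint sets of summands, and the centre of $\mathfrak c$ projects trivially to all of these. In each remaining copy of $\fsp(1)$ the centre projects into a line. This line normalizes $\mathfrak c$, so it is contained in $\mathfrak c$.

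We have written $\fh$ as a sum of subalgebras of types (a)--(d), except that sizes $m\le2$ may occur in (b) and (d). Size one gives a block of type (a) or (c). In size two, $\fu(1)\oplus\fso(2)$ is conjugate to $\fu(1)\oplus\fu(1)$, and $\fsp(1)\oplus\fso(2)$ is conjugate to $\fu(2)$. The scalar $\fsp(1)\subset\fsp(2)$ cannot occur alone, as it is centralized by $\fso(2)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{structure}.}
By Lemma \ref{normalizer}, $M$ is an odd covering of a homogeneous manifold of a compact group. Apply Lemma \ref{normalizer} to that manifold, and then Lemma \ref{product} and Proposition \ref{classical}. This proves all but the last assertion.

For $\fso(3)\cong\fsu(2)$ the only possibility is $X=\RR P^2$. Let $\fh=\bigoplus\fso(n_a)\subset\fso(n)$, $n\ge5$. Since $\fh$ is self-normalizing, at most one $n_a$ equals $1$. So the summands $\RR^{n_a}$ are pairwise inequivalent irreducible $\fh$-modules. Hence $\fh$ and the unordered decomposition $\RR^n=\bigoplus\RR^{n_a}$ determine each other.
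\hfill$\Box$

\medskip
When $G$ is compact, the first step of this proof is unnecessary, and the $\fg_i$ are the simple ideals of $\fg$.

\begin{corollary}
Let $M$ be a homogeneous manifold of $Spin(n)$, $n\ge5$. If $\pi_1(M)$ has odd order, then $M$ bounds.
\end{corollary}

\begin{proof}
An unordered real flag manifold has a connected covering of even degree, obtained by ordering and orienting the summands. Its fundamental group is therefore of even order, and so is that of any connected odd covering.
\end{proof}

\section{Stiefel--Whitney numbers of homogeneous manifolds}

For a real vector bundle $\xi$, let $s_j(\xi)$ be the $j$-th power sum of its Stiefel--Whitney roots. For a partition $\omega$, let $s_\omega(\xi)$ be the corresponding monomial symmetric function; see \cite{ms}. The classes $s_j$ are additive, and $s_{2j}=s_j^2$. Newton's formula shows that
\begin{equation}\label{newton}
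\text{if $w_i(\xi)=0$ for all odd $i$, then $s_j(\xi)=0$ for all $j>0$.}
\end{equation}
This applies to complex bundles, and to all bundles over a space without cohomology in odd degrees. In particular, the complex and quaternionic Grassmann manifolds and the Cayley plane are decomposable.

\subsection{A vanishing theorem}
Put $e=\dim_\RR\FF$, and let $q$ be the least power of $2$ with $q\ge n$. For a compact simple Lie algebra $\fg$ define $c(\fg)$ as follows:
\[
\begin{array}{c|ccccc}
\fg&\fso(n)&\fsu(n)&\fsp(n)&\fg_2&\mathfrak f_4,\ \mathfrak e_6,\ \mathfrak e_7,\ \mathfrak e_8\\ \hline
c(\fg)&q&2q&4q&8&32
\end{array}
\]
In the classical cases $c(\fg)=eq$.

\begin{lemma}\label{lattice}
Write $c(\fg)=2^{k+1}$. There is a homomorphism $\phi$ from the root lattice $Q$ of $\fg$ to $\ZZ_2^k$ whose kernel contains no root.
\end{lemma}

\begin{proof}
In the classical cases we use the usual coordinates $x_a$ on $Q$. For $\fsu(n)$ and $\fso(n)$ take $\phi(x)=\sum x_av_a$ with distinct $v_a\in\ZZ_2^k$, chosen non-zero in the case of $\fso(2m+1)$. For $\fsp(n)$ take $\phi(x)=(\sum x_av_a,\frac12\sum x_a)$ with distinct $v_a\in\ZZ_2^{k-1}$.

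For $\fg_2$ and $\mathfrak f_4$ take $Q\to Q/2Q$. The $E_8$ lattice has a sublattice similar to it with ratio $\sqrt2$, which contains $2Q$. This sublattice contains no root, and the quotient is $\ZZ_2^4$. The cases of $\mathfrak e_6$ and $\mathfrak e_7$ follow by restriction.
\end{proof}

The next theorem should be compared with the results of tom Dieck \cite{td} for isolated stationary points, and of Kosniowski and Stong \cite{ks}, whose bound grows with the dimension of the stationary set. Here the stationary set is a union of tori, and its dimension plays no role.

\begin{theorem}\label{vanishing}
Let $M$ be a homogeneous manifold of a compact connected Lie group with simple Lie algebra $\fg$. Then $s_\omega[M]=0$ whenever $\omega$ has a part of size at least $c(\fg)$. Consequently $[M]$ lies in the subring of $\mathfrak N$ generated by the classes of dimension less than $c(\fg)$. If $M$ is indecomposable, then $\dim M\le c(\fg)-2$.
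\end{theorem}

\begin{proof}
By Lemma \ref{normalizer}(i), we may assume that the adjoint group acts on $M$. Let $T=\mathrm{Hom}(Q,\mathbb S^1)$ be its maximal torus. The map $\phi$ of Lemma \ref{lattice} gives a homomorphism from $A=\mathrm{Hom}(\ZZ_2^k,\{\pm1\})$ to $T$ such that $\fg^A=\ft$.

Let $F$ be the component of $M^A$ through a point $p$. The space $(T_pM)^A$ is the image of $\fg^A=\ft$. Hence $F$ is the orbit $T\cdot p=T/S$, which is a torus. The representation of $S$ on $T_pM$ is a sum of real and complex lines. A complex character of $S$ extends to $T$, so the associated bundle over $F$ is equivariantly a product $F\times\CC$, on which $A$ acts by signs. Thus $\tau M|_F$ is a sum of $A$-equivariant real line bundles. Their first Stiefel--Whitney classes in $H_A^*(F)=H^*(BA)\otimes H^*(F)$ have the form $\lambda+y$, with $\lambda\in H^1(BA)$ and $y\in H^1(F)$. Since $F$ is a torus, $y^2=0$.

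Put
\[P(z)=\prod_{\lambda\in H^1(BA)}(z+\lambda).\]
This polynomial is monic of degree $2^k$. As $P(\lambda+y)=P(y)$ is divisible by $y$, we have $P(\lambda+y)^2=0$. Write $c=c(\fg)$. Define $p_j(z)=z^j$ for $j<c$, and $p_j(z)=z^{j-c}P(z)^2$ for $j\ge c$.

Let $d=\dim M$, and let $z_1,\dots,z_d$ be the equivariant Stiefel--Whitney roots of $\tau M$. Given a partition $\omega$ of $d$, pad it with zeros to length $d$, and set
\[\sigma=\sum p_{j_1}(z_1)\cdots p_{j_d}(z_d),\]
the sum being over the distinct rearrangements $(j_1,\dots,j_d)$ of $\omega$. This expression is symmetric, so it defines a class in $H_A^d(M)$. Its image in $H^d(M)$ is $s_\omega(\tau M)$.

Suppose that $\omega$ has a part of size at least $c$. Then $\sigma$ restricts to zero on $M^A$. By the localization theorem \cite[Chapter III]{tdbook}, $\sigma$ is annihilated by a non-zero element of $H^*(BA)$. Integration over $M$ is an $H^*(BA)$-linear map to the integral domain $H^*(BA)$, so it sends $\sigma$ to zero. Since $\sigma$ has degree $d$, its integral is $s_\omega[M]$. This proves the first assertion.

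Now write $[M]\ne0$ as a sum of distinct monomials in polynomial generators of $\mathfrak N$, indexed by partitions. Let $\omega$ be the lexicographically largest partition that occurs. The number $s_\omega$ is $1$ on the monomial indexed by $\omega$, and it vanishes on the one indexed by $\omega'$ unless $\omega$ refines $\omega'$. Hence $s_\omega[M]=1$, and so every generator that occurs has dimension less than $c$. The last assertion follows because $\mathfrak N$ has no generator of dimension $c-1=2^{k+1}-1$.
\end{proof}

\subsection{Projective and Grassmann bundles}
Let $\xi$ be a real vector bundle of rank $l\ge2$ over a closed manifold $B$. We write $\RR P(\xi)$ and $G_2(\xi)$ for the bundles of lines and of planes in $\xi$. Let $\lambda$ be the tautological line bundle over $\RR P(\xi)$, and put $x=w_1(\lambda)$. Then $\sum_iw_i(\xi)x^{l-i}=0$.

\begin{lemma}\label{bundles}
Put $d=\dim\RR P(\xi)$.\\
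(i) If the odd Stiefel--Whitney classes of $\xi$ vanish, then $s_d(\tau\RR P(\xi))=lx^d$.\\
(ii) If they vanish and $l\ge4$, then $G_2(\xi)$ is decomposable.\\
(iii) If $\xi$ is oriented and $l=3$, then $s_d(\tau\RR P(\xi))=x^d$.
\end{lemma}

\begin{proof}
In each case the tangent bundle of $B$ contributes nothing, for reasons of dimension.

(i) The vertical tangent bundle is stably $\xi\otimes\lambda$. By \eqref{newton},
\[s_d(\xi\otimes\lambda)=\sum_j\binom djs_j(\xi)x^{d-j}=lx^d.\]

(ii) Let $\gamma$ be the tautological plane bundle, with roots $x_1,x_2$, and let $d'=\dim G_2(\xi)=d+l-3$. The vertical tangent bundle is $\gamma\otimes\xi-\gamma\otimes\gamma$. Its class $s_{d'}$ is $l(x_1^{d'}+x_2^{d'})$. On the splitting space $\RR P(\gamma)$, each $x_i$ is pulled back from $\RR P(\xi)$. Since $d'>d$, both powers vanish.

(iii) Here $\det\lambda^\perp\cong\lambda$, so the vertical tangent bundle $\lambda\otimes\lambda^\perp$ is isomorphic to $\lambda^\perp$. Its class $s_d$ is $s_d(\xi)+x^d=x^d$.
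\end{proof}

For $\FF=\CC,\HH$, let $\gamma$ be the tautological bundle over the Grassmann manifold $\FF G_{n,2}$ of planes in $\FF^n$. Let $\xi_\FF$ be the bundle of Hermitian endomorphisms of $\gamma$ with trace zero. It has rank $e+1$. A line in $\xi_\FF$ corresponds to its unordered pair of eigenlines, so $Y(\FF^n)=\RR P(\xi_\FF)$.

For $\FF=\OO$ we take $n=3$ and $e=8$. Let $\xi_\OO$ be the bundle of rank $9$ over $\OO P^2=F_4/Spin(9)$ given by the vector representation. Its sphere bundle is $\flag(\OO^3)$, and $Y(\OO^3)=\RR P(\xi_\OO)$.

\begin{proposition}\label{pairs}
The manifold $Y(\FF^n)$, $n\ge3$, is indecomposable if and only if $n-1$ is a power of $2$.
\end{proposition}

\begin{proof}
The base has cohomology only in degrees divisible by $e$, and its $H^e$ is $\ZZ_2$. So $w(\xi_\FF)=1+u$ with $u\in H^e$. We claim that $u\ne0$.

For $\FF=\CC,\HH$, the pull-back of $\gamma$ to the sphere bundle of $\xi_\FF$ splits as $L_1\oplus L_2$. The pull-back of $\xi_\FF$ is the sum of a trivial line and $\mathrm{Hom}_\FF(L_1,L_2)$. Hence $u=w_e(L_1)+w_e(L_2)=w_e(\gamma)\ne0$.

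For $\FF=\OO$, the three $8$-dimensional representations of $Spin(8)$ give bundles $\eta_1,\eta_2,\eta_3$ over $\flag(\OO^3)$, which are permuted by $S_3$. The bundle $\xi_\OO$ pulls back stably to $\eta_1$, and $\tau\OO P^2$ pulls back to $\eta_2\oplus\eta_3$. The pull-back is injective in cohomology, and $w_8(\OO P^2)\ne0$. So some $w_8(\eta_i)$ is non-zero. Then all of them are, which proves the claim.

We have $d=\dim Y(\FF^n)=e+e(2n-4)$ and $x^{e+1}=ux$. Lemma \ref{bundles}(i) gives
\[s_d(\tau Y(\FF^n))=x^d=x^eu^{2n-4}.\]
Thus $s_d[Y(\FF^n)]$ is the value of $u^{2n-4}$ on the base. For $\OO P^2$ this is $1$. For $\CC G_{n,2}$ it is the parity of the Pl\"ucker degree, the Catalan number $\frac1{n-1}\binom{2n-4}{n-2}$. The same holds for $\HH G_{n,2}$, whose cohomology ring is obtained by doubling degrees. This Catalan number is odd exactly when $n-1$ is a power of $2$.
\end{proof}

\subsection{Some decomposable manifolds}
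A few manifolds satisfy the bound of Theorem \ref{vanishing} and need separate arguments.

\begin{lemma}\label{outer}
The manifolds $X(\fsu(5),\fso(5))$ and $X(\mathfrak e_6,\mathfrak f_4)$ are decomposable.
\end{lemma}

\begin{proof}
They are the quotients of the symmetric spaces $SU(5)/SO(5)$ and $E_6/F_4$ by the centres $\ZZ_5$ and $\ZZ_3$ of the simply connected groups. It suffices to treat these odd coverings, of dimensions $14$ and $26$. In both cases the complexified isotropy representation, with a trivial line added, extends to the whole group. The extensions are $S^2\CC^5$ and the $27$-dimensional representation. So $\tau\otimes\CC$ is stably trivial, and $w_i(\tau)^2=0$ for all $i>0$. Hence $s_d=s_{d/2}^2=0$.
\end{proof}

\begin{lemma}\label{lagrangian}
The manifold $X=X(\fsp(n),\fu(n))$ is decomposable for $n=3,5$.
\end{lemma}

\begin{proof}
Here $N=U(n)\cup U(n)j$, and $X$ is doubly covered by the complex manifold $L=Sp(n)/U(n)$. Let $\lambda$ be the line bundle of this covering, and put $x=w_1(\lambda)$. By the Gysin sequence, the kernel of $H^*(X)\to H^*(L)$ is the ideal $(x)$. By \eqref{newton} it contains $s_i(\tau X)$ for all $i>0$.

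Since $n$ is odd, the determinant of $U(n)$ extends to a homomorphism $N\to Sp(1)$ sending $j$ to $j$. The adjoint representation of $Sp(1)$ then gives a bundle of rank $3$ over $X$ which contains $\lambda$. It is pulled back from $\HH P^\infty$, so its total Stiefel--Whitney class is $1$. The complement of $\lambda$ has rank $2$ and total class $(1+x)^{-1}$. Therefore $x^3=0$.

For $n=3$ the dimension is $12$, and $s_{12}=s_3^4\in(x^4)=0$. For $n=5$ the dimension is $30$. Write $s_{15}=xv$. The ring $H^*(L)$ is generated by Chern classes $c_i$ with $c_i^2=0$, so $v^2$ pulls back to zero on $L$. Hence $s_{30}=x^2v^2\in(x^3)=0$.
\end{proof}

Let $Z=F_4/(Sp(1)\cdot Sp(3))$, a symmetric space of dimension $28$. Let $\eta$ be the oriented bundle of rank $3$ over $Z$ given by the adjoint representation of the factor $Sp(1)$. The cohomology of $Z$ was computed by Ishitoya and Toda \cite{it}; we derive directly the two relations that we need.

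\begin{lemma}\label{wolf}
The manifolds $Z$ and $\RR P(\eta)$ are decomposable.
\end{lemma}

\begin{proof}
Put $a=w_2(\eta)$ and $b=w_3(\eta)$. We first show that
\begin{equation}\label{relations}
a^3+b^2=0,\qquad a^2b=0.
\end{equation}
Consider $K=Spin(4)\cdot Spin(5)=Sp(1)\cdot Sp(1)\cdot Sp(2)\subset Spin(9)$. Its first factor is a long root subgroup of $F_4$, with normalizer $Sp(1)\cdot Sp(3)$. So there is a bundle $F_4/K\to Z$ with fibre $\HH P^2$. The fibre has odd Euler characteristic, so the projection is injective in cohomology.

Now $F_4/K$ is the bundle of oriented $4$-planes in $\xi_\OO$. Let $\gamma$ be the tautological bundle. Then $\eta$ pulls back to $\Lambda^2_+\gamma$, and $a,b$ pull back to $w_2(\gamma),w_3(\gamma)$. The bundle $\gamma^\perp$ has rank $5$, and $w_i(\xi_\OO)=0$ for $0<i<8$. Hence the components of $(1+a+b+w_4(\gamma))^{-1}$ in degrees $6$ and $7$ vanish. These components are $a^3+b^2$ and $a^2b$. This proves \eqref{relations}, and it follows that $b^3=0$.

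The isotropy representation of $Z$ is $\HH^7$, with $Sp(1)$ acting by scalars. So $\tau Z$ acquires a complex structure on the sphere bundle of $\eta$. By \eqref{newton} and the Gysin sequence, $s_7(\tau Z)\in(b)$. Therefore $s_{28}=s_7^4=0$.

On $\RR P(\eta)$ we have $x^4=ax^2+bx$. Thus
\[x^8=a^2x^4+b^2x^2=(a^3+b^2)x^2+a^2bx=0.\]
By Lemma \ref{bundles}(iii), $s_{30}(\tau\RR P(\eta))=x^{30}=0$.
\end{proof}

\subsection{The classification}
In the next two propositions $\fh$ is a proper self-normalizing subalgebra of a compact simple Lie algebra $\fg$. We assume that $X=X(\fg,\fh)$ is indecomposable, and write $d=\dim X$.

\begin{proposition}\label{classicallist}
If $\fg$ is classical, then $X$ is one of $\RR P^{2m}$, $W/\ZZ_3$, $\flag(\FF^3)/S_3$, or $Y(\FF^n)$ with $n=2^j+1\ge5$, where $\FF=\CC$ or $\HH$.
\end{proposition}

\begin{proof}
In rank one, $X=\RR P^2$. Since $\fsp(2)\cong\fso(5)$, we may assume that $n\ge5$ if $\FF=\RR$, and $n\ge3$ otherwise. By Proposition \ref{classical}, $\fh$ is a sum of blocks, of sizes $n_1,\dots,n_r$ say. Let $\epsilon_a$ be the codimension of the $a$-th block in $\fu(n_a,\FF)$, and put $\delta=\sum_{a<b}n_an_b$. As $q\le2n-2$, Theorem \ref{vanishing} gives
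\begin{equation}\label{bound}
d=e\delta+\sum_a\epsilon_a\le eq-2\le e(2n-2)-2.
\end{equation}

In particular $\delta<q$. This forces some block to have size at least $n-2$. Indeed, suppose that all $n_a\le n-3$. Then $\delta=6$ for $n=4$, $\delta\ge8$ for $n=5$, and $\delta\ge3(n-3)$ for $n\ge6$. In each case $\delta\ge q$. So the sizes are
\[(n),\quad(1,n-1),\quad(2,n-2),\quad\text{or}\quad(1,1,n-2).\]
In all the cases that survive below, the summands $\FF^{n_a}$ are inequivalent irreducible $\fh$-modules. They are thus determined by $\fh$, which allows us to identify $X$.

\smallskip
{\it The case $\FF=\RR$.} All blocks are full and at most one has size $1$. So $X$ is $\RR P^{n-1}$ or the Grassmann manifold of planes in $\RR^n$. Apply Lemma \ref{bundles} with $B$ a point. The second manifold is decomposable, and the first is indecomposable only for odd $n$.

\smallskip
{\it The case $\FF=\CC$ or $\HH$, with all blocks full.} The sizes $(2,2)$ are excluded by $\delta<q$. So for $r=2$, $X$ is a complex or quaternionic Grassmann manifold, which is decomposable. For the sizes $(1,1,n-2)$, $X$ is $\flag(\FF^3)/S_3$ if $n=3$, and $Y(\FF^n)$ if $n\ge4$. In the latter case $n=2^j+1$ by Proposition \ref{pairs}.

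\smallskip
{\it The case $\FF=\CC$, with a block that is not full.} Such a block has size $m\ge3$ and codimension $(m^2+m-2)/2\ge5$. By \eqref{bound}, $d\le4n-6$. If $m=n-2$, then $d\ge4n-8+5$, which is too large. If $m=n-1$, then $n\ge4$ and $d=(n^2+3n-6)/2>4n-6$.

So $m=n$. The inequality $(n^2+n-2)/2\le2q-2$ holds only for $n=3,5$. Lemma \ref{outer} excludes $n=5$, and $n=3$ gives $W/\ZZ_3$.

\smallskip
{\it The case $\FF=\HH$, with a block that is not full.} If its size is $m$, its codimension is at least $m(m+1)$, with equality only for $\fu(m)$. By \eqref{bound}, $d\le8n-10$.

Suppose first that $m\ge3$. If $m=n-2$, then $d\ge8n-16+12$, which is too large. If $m=n-1$, then $n\ge4$ and $d\ge n^2+3n-4>8n-10$. So $m=n$. The inequality $n(n+1)\le4q-2$ holds only for $n=3,5$, and it is an equality for $n=5$. For $n=3$, the blocks of types (b) and (d) have codimension at least $15>4q-2$. Hence $\fh=\fu(n)$ with $n=3$ or $5$, which is excluded by Lemma \ref{lagrangian}.

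Thus every block that is not full is $\fu(1)$ or $\fu(2)$, of codimension $2$ or $6$. For the sizes $(2,n-2)$ and $(1,1,n-2)$, the term $4\delta$ is $8n-16$ and $8n-12$ respectively. So \eqref{bound} permits only one such block.

If it is $\fu(1)$, then $X=\RR P(\xi)$, where $\xi$ is the bundle of skew-Hermitian endomorphisms of the corresponding quaternionic line. This bundle has rank $3$ and is pulled back from $\HH P^\infty$, so $w(\xi)=1$. Hence $x^3=0$, and $X$ is decomposable by Lemma \ref{bundles}(i).

If it is $\fu(2)$, then $\fh=\fu(2)\oplus\fsp(n-2)$. Under $\fsp(2)\cong\fso(5)$, the subalgebra $\fu(2)$ becomes $\fso(2)\oplus\fso(3)$. Hence $X=G_2(\xi_\HH)$, which is decomposable by Lemma \ref{bundles}(ii).
\end{proof}

\begin{proposition}\label{exceptionallist}
If $\fg$ is exceptional, then $X$ is $\RR P^6$ or $\flag(\OO^3)/S_3$.
\end{proposition}

\begin{proof}
By Theorem \ref{vanishing}, $d\le6$ for $\fg_2$ and $d\le30$ in the other cases. We read off the subalgebras of such small codimension from the lists of maximal subalgebras in \cite{dynkin}.

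In $\fg_2$ the only one is $\fsu(3)$, and $X=\RR P^6$. In $\mathfrak e_6$ the only one is $\mathfrak f_4$, which is excluded by Lemma \ref{outer}. Proper subalgebras of $\mathfrak e_7$ and $\mathfrak e_8$ have codimension at least $54$ and $112$ respectively.

Let $\fg=\mathfrak f_4$, so that $\dim\fh\ge22$. The maximal subalgebras of dimension at least $22$ are $\fso(9)$ and $\fsp(1)\oplus\fsp(3)$. Their subalgebras of dimension at least $22$ give the following five cases.
\[
\begin{array}{l|c|l|l}
\fh&d&X&\text{decomposable by}\\ \hline
\fso(9)&16&\OO P^2&\eqref{newton}\\
\fso(8)&24&\flag(\OO^3)/S_3&\\
\fsp(1)\oplus\fsp(3)&28&Z&\text{Lemma \ref{wolf}}\\
\fu(1)\oplus\fsp(3)&30&\RR P(\eta)&\text{Lemma \ref{wolf}}\\
\fso(2)\oplus\fso(7)&30&G_2(\xi_\OO)&\text{Lemma \ref{bundles}(ii)}
\end{array}
\]
It remains to justify the third column. In the first and third rows, $\fh$ is semisimple of maximal rank and has no outer automorphisms, so $N$ is connected. In the second row, $N/Spin(8)=S_3$. In the last two rows, the centre of $\fh$ is a line. Its centralizer in $F_4$ is connected, and by the list just given its Lie algebra is $\fh$. So $N$ has at most two components. The manifolds $\RR P(\eta)$ and $G_2(\xi_\OO)$ are homogeneous under $F_4$, with these isotropy algebras and with disconnected isotropy groups. They are therefore equal to $X$.
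\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
All the listed manifolds are homogeneous. We recalled in \S1 that $\RR P^{2m}$ and $W$ are indecomposable. The others are indecomposable by Proposition \ref{pairs}, together with the fact that $W\to W/\ZZ_3$ and $Y(\FF^3)\to\flag(\FF^3)/S_3$ are coverings of degree three.

Conversely, let $M$ be an indecomposable homogeneous manifold. Then the product in Theorem \ref{structure} has a single factor $X$, which is indecomposable. So $X$ is one of the manifolds in Propositions \ref{classicallist} and \ref{exceptionallist}. The manifolds $\RR P^{2m}$ and $Y(\FF^n)$ have fundamental group $\ZZ_2$, and hence no non-trivial connected odd covering. The manifolds $W/\ZZ_3$ and $\flag(\FF^3)/S_3$ have fundamental groups $\ZZ_3$ and $S_3$. Their only non-trivial connected odd coverings are $W$ and $Y(\FF^3)$ respectively.
\hfill$\Box$

\medskip
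\noindent{\it Proof of Corollary \ref{doldoptimal}.}
By Theorem \ref{main}, $s_d$ vanishes on every homogeneous manifold of dimension $d$. It also vanishes on non-trivial products, and so on the whole subring generated by homogeneous manifolds. In particular cohomogeneity zero is impossible.

Write $d=2^a(2b+1)-1$ with $a,b\ge1$. Dold's generator is $P(m,n)$ with $m=2^a-1$ and $n=2^ab$. The action of $SO(m+1)\times SO(n+1)$ on $\mathbb S^m\times\CC P^n$ has cohomogeneity one. It commutes with the involution $(v,L)\mapsto(-v,\bar L)$, and so descends to $P(m,n)$.
\hfill$\Box$

\begin{remark}\label{open}
(i) Dold's generators are orientable. So the oriented cobordism ring is not generated by homogeneous manifolds either.

(ii) The manifold $P(m,n)$ is locally symmetric. Thus Corollary \ref{doldoptimal} fails if homogeneous is weakened to locally homogeneous.

(iii) Theorem \ref{structure} gives necessary conditions for a homogeneous manifold not to bound. They are not sufficient, as $\RR P^{2m+1}$ shows. A real flag manifold with summands of dimensions $n_1,\dots,n_r$ is known to bound if two of the $n_a$ are equal, or if some $n_a$ is not divisible by the largest power of $2$ dividing $\sum n_a$; see \cite{ns}. To our knowledge the exact criterion for $r\ge3$ is unknown. By Theorem \ref{main} these manifolds are all decomposable, so the question cannot be decided by the number $s_d$.
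\end{remark}

\end{document}
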